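# Sharp rates for federated functional mean estimation under pure differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Chakraborty and Vuursteen studied federated estimation of the mean of a random α-Hölder curve under (ε,δ)-differential privacy. Their bounds need δ>0 and differ by a factor $(\log N)^5\log(1/\delta)$. We determine the minimax risk up to constants when α>1 and individuals have equally many measurements, for arbitrary server sizes and privacy budgets. We do the same for every α>1/2 under sparse, possibly unequal, sampling. A one-shot protocol with δ=0 attains the rate, and interactive (ε,δ)-private protocols with small δ cannot beat it. The result also corrects the common-design rate, which was too large by a polynomial factor. For α<1 and identical servers we find the sharp pure-privacy rate (α≠1/2), which contains a new term. The main tool is a pure-private mean estimator that has the accuracy of the Gaussian mechanism, without its log(1/δ), and a bias small enough to allow averaging over servers.

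## 1. Setting and results

### 1.1 The model

Fix $\alpha,R>0$ and put $q=\lceil\alpha\rceil$. Let $\|h\|_\alpha$ be $\max_{i<q}\|h^{(i)}\|_\infty$ plus the $(\alpha-q+1)$-Hölder seminorm of $h^{(q-1)}$. As in [CCV], $X$ is a random function on $[0,1]$ with $\|X\|_\alpha\le R$ almost surely. Its law is otherwise arbitrary, and we estimate $f=\mathbb EX$.

Server $s\in\{1,\dots,S\}$ holds $n_s$ individuals, and $N=\sum_sn_s$. Each individual has an independent copy of $X$ and a record $(\zeta_l,Y_l)_{l\le m_s}$, where
$$Y_l=X(\zeta_l)+\xi_l,\qquad \xi_l\ \text{i.i.d. }N(0,1).$$
In the **independent design** the $\zeta_l$ are i.i.d. uniform. In the **common design**, $m_s=m$ and $\zeta_l=l/m$. Curves, design points and noise are independent.

A protocol is a finite sequence of public messages. Each message is written by one server, using its data, its private randomness and the earlier messages. Public randomness and adaptive choice of speakers are allowed. The protocol is $(\boldsymbol\varepsilon,\boldsymbol\delta)$-private if the whole transcript is $(\varepsilon_s,\delta_s)$-differentially private (DP) under replacement of any one record on server $s$. We assume $0<\varepsilon_s\le1$.

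A protocol is **pure** if all $\delta_s=0$. It is **one-shot** if each server sends one message computed from its own data alone. One-shot protocols are the class considered in [CCV].

Let $\mathcal R=\inf\sup\mathbb E\|\hat f-f\|_2^2$, with the infimum over private protocols and estimators and the supremum over laws of $X$. Unless stated otherwise, constants in $\lesssim$ and $\asymp$ depend only on $\alpha$ and $R$. Define
$$g_s(d)=\min\Big\{\frac{n_s}{d},\frac{n_s^2\varepsilon_s^2}{d^2}\Big\},\qquad M(d)=\sum_sm_sg_s(d),\qquad G=\sum_sg_s(1),$$
$$I(d)=\sum_s\min\{m_s,d^{2\alpha+1}\}\,g_s(d).$$
The function $dM(d)$ is nonincreasing and $d^2M(d)$ is nondecreasing. Let $D_0>0$ solve $D_0^{2\alpha}=M(D_0)$, and put
$$D=\min\{D_0,\ G^{1/(2\alpha)}\}.$$
For identical servers,
$$D^{-2\alpha}\asymp\frac1{Sn}+\frac1{Sn^2\varepsilon^2}+(Snm)^{-\frac{2\alpha}{2\alpha+1}}+(Sn^2\varepsilon^2m)^{-\frac{\alpha}{\alpha+1}}.\tag{1}$$
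Finally, set
$$r(x)=\begin{cases}\min\{1,x^{-2\alpha}\}&\text{in the independent design,}\\ \min\{1,x^{-2\alpha}\}+m^{-2\alpha}&\text{in the common design.}\end{cases}$$

### 1.2 Previous results

The non-private rates are due to Cai and Yuan [CY]. For $\alpha>1/2$, the independent design and small $\delta_s>0$, Theorems 3 and 5 of [CCV] give
$$D_*^{-2\alpha}\lesssim\mathcal R\lesssim(\log N)^5\log(2/\delta_{\min})\,D_*^{-2\alpha},\qquad D_*^{2\alpha}=\inf_{1\le d\le D_*}I(d),\tag{2}$$
where the lower bound is for one-shot protocols. For the common design and identical servers, [CCV] states, up to logarithms, the rate
$$(Sn)^{-1}+m^{-2\alpha}+(Sn^2\varepsilon^2)^{-\frac{2\alpha}{2\alpha+1}}.\tag{3}$$

Xue, Lin and Yu [XLY] obtain (1) up to logarithms for Sobolev classes with $\alpha>1$. Cai and Li [CL] prove lower bounds for fully interactive protocols under zero-concentrated DP (zCDP). They tabulate the rates (1) and (3), taking the upper bounds from [CCV, XLY] and ignoring logarithms. These upper bounds use Gaussian noise and do not apply when $\delta=0$.

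### 1.3 New results

**Theorem 1.** Let the $n_s$ and $\varepsilon_s$ be arbitrary, and let $0\le\delta_s\le\varepsilon_s^2N^{-1/(2\alpha)}$. Suppose that either

* **(a)** $\alpha>1$ and all $m_s$ are equal, or
* **(b)** $\alpha>1/2$ and $\max_sm_s\le D_0$.

Then, in both designs,
$$\mathcal R\asymp r(D),$$
and a pure one-shot protocol attains this rate.

**(c)** If $\alpha>1/2$ and all $m_s$ are equal, the minimax risk under $(\varepsilon_s^2/2)_s$-zCDP is of order $r(D)$. If also $\delta_{\min}>0$, then $r(D)\lesssim\mathcal R\lesssim\log(e/\delta_{\min})\,r(D)$.

In each case $D=D_*$ whenever $D_*$ is defined, that is, whenever $G\ge1$. Indeed, for equal $m_s$ the monotonicity properties of $M$ give $\inf_{1\le d\le x}I(d)=\min\{M(x),G\}$. In case (b), for $1\le d\le D_0$,
$$I(d)\ge M(d)\min\{1,d^{2\alpha+1}/D_0\}\ge D_0^{2\alpha}\ge I(D_0),$$
so $D_*=D_0=D$.

Thus (a) and (b) remove the entire logarithmic factor from (2), under a stronger privacy guarantee.

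Theorem 1 also shows that **(3), and hence Theorem 1 of [CCV], is false in this model.** Take $S=1$, $\varepsilon=n^{-1/2}$, $m=n^2$ and $\delta=n^{-6}$. Then (3) is of order $n^{-2\alpha/(2\alpha+1)}$. The true risk is $O(1/n)$ for $\alpha>1$, and $O(\log n/n)$ for every $\alpha>1/2$.

The common-design lower bound in [CCV] uses random bumps of height one and width $2^{-L}$, and these curves leave the Hölder ball. We make no claim about the larger model in which only the mean is smooth.

**Theorem 2.** For identical servers, pure privacy and every $\alpha>0$ with $\alpha\notin\{1/2,1\}$, in both designs,
$$\mathcal R\asymp r\big(\min\{D,\ Sn\varepsilon,\ Sn^2\varepsilon^2\}\big).$$
A one-shot protocol attains this rate.

For $1/2<\alpha<1$, pure privacy therefore adds exactly the term $(Sn\varepsilon)^{-2\alpha}$ to (1).

The next theorem shows that neither hypothesis in Theorem 1(a) can be dropped.

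**Theorem 3.** Let $1\le L\le\sqrt n$. Let server 1 have $n$ individuals, $\varepsilon_1=n^{-1/2}$ and $\delta_1\le\varepsilon_1e^{-3L}$.

1. If $1/2<\alpha<1$, $S=1$ and $m_1\ge n^2$, then $\mathcal R\gtrsim L^{2-2\alpha}D_*^{-2\alpha}$ in both designs.
2. Let $\alpha>1/2$ and use the independent design. Add a second server with $(n_2,m_2,\varepsilon_2)=(\lceil L^{2\alpha-1}n\rceil,1,1)$. If $m_1\ge N^{2\alpha+1}$, then $\mathcal R\gtrsim L^{1/(2\alpha)}D_*^{-2\alpha}$.

For $\delta_1=n^{-b}$ with fixed $b\ge1$, one can take $L$ of order $\log n$. So some logarithm in (2) is necessary in general. For $\delta_1=0$ the loss is polynomial.

**What is not settled.** Outside the cases above we do not determine the exact risk. This includes general unequal $m_s$, the critical exponents in Theorem 2, and the exact dependence on $\delta>0$ when $\alpha\le1$. Our protocols use $\alpha$ and $R$, and we do not claim that they run in polynomial time.

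## 2. A nearly unbiased pure-private mean estimator

Averaging over servers reduces variance but not bias. We therefore need a local estimator whose bias is a small fraction of the signal, even when its noise is much larger than the signal.

The construction uses the exponential mechanism [MT], Stein's integration by parts, and repeated recentring as in [BDKU]. Bounded functions of one-dimensional projections were used for pure-private mean estimation in [HKM]. The new points are to output a gradient evaluated at the sampled direction, and to control its bias by approximate sign symmetry.

Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. This quantity is subadditive over products, jointly convex, nonincreasing under maps, and at most the Kullback–Leibler divergence. Suppose $\iota$ is an involution, $P^\iota$ is the image of $P$, and $\Phi\circ\iota=-\Phi$. Then $2\mathbb E_P\Phi=\int\Phi\,(dP-dP^\iota)$, and Cauchy–Schwarz gives
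$$|\mathbb E_P\Phi|^2\le H^2(P,P^\iota)\,\mathbb E_P\Phi^2.\tag{4}$$

Fix a smooth odd function $\chi$ with $\chi(y)=y$ on $[-1,1]$, $0\le\chi'\le1$ and $|\chi|\le2$, which is constant on $[3,\infty)$.

**Lemma 4.** Let $x_1,\dots,x_n\in\mathbb R^k$ be i.i.d. with law $P$ and mean $\mu$. Let $P^F$ be the law obtained by changing the signs of the coordinates in $F$. Suppose that $0<\kappa\le1$ and:

* **(A1)** $H^2(P,P^F)\le K|F|\kappa^2$ for every $F\subseteq\{1,\dots,k\}$.
* **(A2)** $\mathbb E\big[\langle v,x\rangle^2e^{|\langle w,x\rangle|/\sqrt k}\big]\le K$ whenever $\|v\|_2=1$ and $\|w\|_\infty\le1$.

For every integer $T\ge1$ and $\varepsilon\in(0,1]$ there is an $\varepsilon$-DP estimator $\hat\mu$, not depending on $P$, such that
$$\|\mathbb E\hat\mu-\mu\|^2\lesssim2^{-T}k\kappa^2,\qquad
\mathbb E\|\hat\mu-\mu\|^2\lesssim2^{-T}k\kappa^2+T^4\Big(\frac kn+\frac{k^2}{n^2\varepsilon^2}\Big).$$
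The constants depend only on $K$.

**Proof.** Replacing $\varepsilon$ by $\min\{\varepsilon,\sqrt{k/n}\}$, we may assume $n\varepsilon^2\le k$.

*Construction.* Form $J=\min\{T,n\}$ disjoint batches of size $b=\lfloor n/J\rfloor\ge n/(2T)$. Put
$$t=T\sqrt k,\qquad\beta=\frac{\varepsilon}{10t},\qquad W(w)=-18\sum_{j=1}^k\log(1-w_j^2).$$
Given a centre $z\in\mathbb R^k$ and a batch $x_1,\dots,x_b$, draw $w\in(-1,1)^k$ with density proportional to
$$\exp\Big\{-W(w)-\beta b\langle w,z\rangle+\beta t\sum_{i=1}^b\chi\big(\langle w,x_i\rangle/t\big)\Big\}.\tag{5}$$
The new centre is
$$z'=z+\frac{\nabla W(w)}{\beta b}.$$
Start from $z=0$, use each batch once, and let $\hat\mu$ be the last centre.

One record contributes at most $\varepsilon/5$ in absolute value to the exponent in (5). Replacing it changes the normalized density by a factor at most $e^{4\varepsilon/5}$. Each record is used in at most one step, so $\hat\mu$ is $\varepsilon$-DP.

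*Step 1: integration by parts.* Put $\eta(y)=1-\chi'(y/t)$. This function is even, takes values in $[0,1]$, and vanishes on $[-t,t]$. Let $\bar x$ be the batch mean and
$$\Psi=\frac1b\sum_{i=1}^bx_i\,\eta(\langle w,x_i\rangle).$$
The gradient of the exponent in (5) equals $-\beta b(z'-\bar x+\Psi)$.

Condition on $z$ and the batch, and write $\mathbb E_w$ for the expectation over $w$. The density vanishes to order 18 at the boundary, so integration by parts has no boundary terms. It gives
$$\mathbb E_wz'=\bar x-\mathbb E_w\Psi,\tag{6}$$
$$\mathbb E_w\langle z'-\mu,\ z'-\bar x+\Psi\rangle=(\beta b)^{-2}\,\mathbb E_w\Delta W.$$
We have $\partial_jW=36w_j/(1-w_j^2)$ and $\partial_j^2W=36(1+w_j^2)/(1-w_j^2)^2$. Hence $\Delta W\le36k+\|\nabla W\|^2/12$. With $V=\bar x-\mu-\Psi$, it follows that
$$\mathbb E_w\|z'-\mu\|^2\le\mathbb E_w\langle z'-\mu,V\rangle+\frac{36k}{(\beta b)^2}+\frac1{12}\mathbb E_w\|z'-z\|^2.$$
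Use $\langle a,V\rangle\le(\|a\|^2+\|V\|^2)/2$ and $\|z'-z\|^2\le2\|z'-\mu\|^2+2\|z-\mu\|^2$. Rearranging gives
$$\mathbb E_w\|z'-\mu\|^2\le\frac12\|z-\mu\|^2+\frac32\mathbb E_w\|V\|^2+\frac{108k}{(\beta b)^2}.\tag{7}$$

*Step 2: the clipped part is small.* We prove that, uniformly in $z$,
$$\mathbb E\|\Psi\|^2\lesssim e^{-T}k\,(1/b+\kappa^2).\tag{8}$$

Fix $w$ and a unit vector $v$. By (A2), $\mathbb E\langle v,x\rangle^2\eta(\langle w,x\rangle)^2\le Ke^{-T}$. Therefore, for every bounded function $U$,
$$\begin{aligned}\|\mathbb E[x\,\eta(\langle w,x\rangle)U(x)]\|&\lesssim e^{-T/2}\|U\|_\infty,\\ \|\mathbb E[x\,\eta(\langle w,x\rangle)]\|&\lesssim e^{-T/2}\sqrt k\,\kappa.\end{aligned}\tag{9}$$
The first bound is Cauchy–Schwarz. The second is (4) with $\iota(x)=-x$, combined with (A1).

Let $u_i(w)=\exp\{\beta t\chi(\langle w,x_i\rangle/t)\}-1$, so that $|u_i|\le\varepsilon/4$. Write $\eta_i=\eta(\langle w,x_i\rangle)$.

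For the diagonal terms of $\|\Psi\|^2$, note that the density (5) is at most twice the density obtained by deleting the term $i=1$. The latter does not depend on $x_1$. Hence
$$\mathbb E\|x_1\|^2\eta_1^2\le2Kke^{-T}.$$

For the off-diagonal terms, condition on $x_3,\dots,x_b$. Let $\nu$ be the law (5) with the terms $i=1,2$ deleted. The density of $w$ with respect to $\nu$ is
$$\frac{(1+u_1(w))(1+u_2(w))}{1+\int(u_1+u_2+u_1u_2)\,d\nu}.$$
Since $|u_1+u_2+u_1u_2|\le9/16$, it equals
$$(1+u_1(w))(1+u_2(w))\sum_{p\ge0}(-1)^p\int\prod_{l=1}^p(u_1+u_2+u_1u_2)(w^{(l)})\,d\nu^{\otimes p}.$$

Expand the products. For fixed $w,w^{(1)},\dots,w^{(p)}$, each monomial has the form $U(x_1)U'(x_2)$, where $U$ has $i$ factors $u_1$ and $U'$ has $i'$ factors $u_2$. By independence of $x_1$ and $x_2$, its contribution to $\mathbb E\langle x_1,x_2\rangle\eta_1\eta_2$ is
$$\pm\big\langle\mathbb E[x_1\eta_1U],\ \mathbb E[x_2\eta_2U']\big\rangle.$$
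By (9), this is $O\big(e^{-T}(\sqrt k\kappa+\varepsilon)^24^{-i-i'}\big)$. Here the second bound in (9) is used for an empty product and the first otherwise.

The sum of $4^{-i-i'}$ over all monomials is $(5/4)^2\sum_p(9/16)^p=25/7$. Its finiteness also justifies exchanging sums and integrals. Thus
$$\mathbb E\|\Psi\|^2\lesssim e^{-T}(k/b+k\kappa^2+\varepsilon^2).$$
Since $\varepsilon^2\le k/n\le k/b$, this proves (8).

*Step 3: mean squared error.* By (A2), $\mathbb E\|\bar x-\mu\|^2\le Kk/b$. By (4), (A1) and (A2), $\|\mu\|^2\le K^2k\kappa^2$. Each centre is independent of the next batch. Iterating (7) and using (8) gives
$$\mathbb E\|\hat\mu-\mu\|^2\lesssim(2^{-J}+e^{-T})k\kappa^2+\frac{Tk}{n}+\frac{T^4k^2}{n^2\varepsilon^2}.$$
If $J<T$, then $J=n$ and $2^{-J}\kappa^2\le1/n$. This proves the second claim.

*Step 4: bias.* Let $\Psi$ refer to the last step, and put $\Phi=\mathbb E[\Psi\mid x_1,\dots,x_n]$. By (6), $\mathbb E\hat\mu-\mu=-\mathbb E\Phi$.

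Change the sign of coordinate $j$ in all $n$ records. By induction from $z=0$, this reflects coordinate $j$ of every $w$ and every centre, jointly in law. Hence $\Phi_j$ changes sign. By (4), (A1) and Jensen's inequality,
$$|\mathbb E\Phi_j|^2\le\min\{1,Kn\kappa^2\}\,\mathbb E\Psi_j^2.$$
Sum over $j$ and use (8):
$$\|\mathbb E\hat\mu-\mu\|^2\lesssim e^{-T}k\kappa^2(n/b+1)\lesssim Te^{-T}k\kappa^2\lesssim2^{-T}k\kappa^2.\qquad\square$$

## 3. Estimating a block of coefficients on one server

Let $V_l$ be the space of piecewise polynomials of degree less than $q$ on the $2^l$ dyadic intervals. We call the spaces $V_0$ and $V_{l+1}\ominus V_l$ *levels*. They decompose $L^2[0,1]$ orthogonally and have dimensions $q,q,2q,4q,\dots$.

A level of dimension $d$ has an orthonormal basis $\psi_1,\dots,\psi_d$ of rescaled translates of fixed functions, with $q$ of them on each dyadic interval of length $q/d$ [A]. Consequently
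$$\sum_j|\psi_j|\le C_0\sqrt d,\qquad\|\psi_j\|_1\asymp d^{-1/2}.$$
Put $a_j(h)=d^{\alpha+1/2}\langle h,\psi_j\rangle$. Above the first level, $\psi_j$ is orthogonal to polynomials of degree less than $q$. Taylor's theorem therefore gives
$$|a_j(h)|\lesssim\|h\|_\alpha.\tag{10}$$

In the common design we use only levels with $d\le m$, so $m\ge q$. On each cell $((l-1)/m,l/m]$, let $\mathcal Jy$ be the polynomial of degree less than $q$ that interpolates $y\in\mathbb R^m$ at $q$ consecutive grid points including $l/m$. Then
$$\|\mathcal Jh-h\|_\infty\lesssim m^{-\alpha}\|h\|_\alpha,\qquad\|\mathcal Jy\|_2^2\lesssim m^{-1}\sum_ly_l^2.\tag{11}$$
In particular $|a_j(\mathcal JX)|\lesssim1$.

The target coefficients are $a_j^*=a_j(f)$ in the independent design and $a_j^*=a_j(\mathcal Jf)$ in the common design.

**Proposition 5.** Fix $\gamma\in(0,1)$ and put $B=9+6/\gamma$. Consider a server with $n$ individuals and $m$ measurements each, and a level of dimension $d$. Put $\lambda=md^{-2\alpha-1}$. For every block of $k$ coefficients with $d/m\le k\le d$, every integer $T\ge1$ and every $\varepsilon\in(0,1]$, there is an $\varepsilon$-DP estimator $\hat a$ of the block with
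$$\|\mathbb E\hat a-a^*\|^2\lesssim k2^{-T},$$
$$\mathbb E\|\hat a-a^*\|^2\lesssim k\Big[2^{-T}+\Big(\frac{T^B}{\lambda}+k\min\{T^6,k^\gamma\}\Big)\Big(\frac1n+\frac{k}{n^2\varepsilon^2}\Big)\Big].$$

**Proof.** Number the block $1,\dots,k$.

**Case 1: $\lambda\ge T^3$.** For each individual, compute $U_j=d^{\alpha+1/2}m^{-1}\sum_lY_l\psi_j(\zeta_l)$ in the independent design, or $U_j=a_j(\mathcal JY)$ in the common design. Then $|\mathbb E[U_j\mid X]|\le C_1$ for a constant $C_1$, and
$$\mathbb P\big(|U_j-\mathbb E[U_j\mid X]|>y\ \big|\ X\big)\le2e^{-c\sqrt\lambda\,y}\qquad(y\ge1).$$
In the common design this is a Gaussian tail bound, by (11). In the independent design it is Bernstein's inequality, because $d\le m$ and $\mathbb E[|Y\psi_j(\zeta)|^p\mid X]\le C^pp!\,d^{(p-2)/2}$ for $p\ge2$.

Clipping $U_j$ to $[-C_1-1,C_1+1]$ therefore changes its mean by $O(e^{-c\sqrt\lambda})=O(2^{-T})$. Average the clipped values and add independent Laplace noise of scale $2(C_1+1)k/(n\varepsilon)$. The result is $\varepsilon$-DP. Each coordinate has variance $O(1/n+k^2/(n^2\varepsilon^2))$, which suffices.

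**Case 2: $\lambda<T^3$.** Put $\kappa^2=\min\{\lambda,1/k\}$. We map each record, with independent randomization, to a vector $x\in\mathbb R^k$. It will satisfy (A1) and (A2) with $K\lesssim1$, and
$$(A/\kappa)\,\mathbb Ex_j=a_j^*+O(2^{-T})\quad\text{for a known }A\lesssim T.\tag{12}$$

*Common design.* Given $X$, the vector $(a_j(\mathcal JY))_{j\le k}$ is Gaussian with mean $(a_j(\mathcal JX))_{j\le k}$. Its covariance is known. By (11), it is at most $A^2\lambda^{-1}\mathrm{Id}$ for a constant $A$. Add independent Gaussian noise to make the covariance exactly $A^2\kappa^{-2}\mathrm{Id}$, and multiply by $\kappa/A$.

Then $x\mid X\sim N(\mu_X,\mathrm{Id})$ with $\|\mu_X\|_\infty\lesssim\kappa$. Condition (A1) follows from the Gaussian Kullback–Leibler formula and convexity of $H^2$. Condition (A2) holds because $\|\mu_X\|_2\lesssim1$ and $\|w/\sqrt k\|_2\le1$. Relation (12) holds with no error.

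*Independent design.* Put $\tau=R+T$ and $\Gamma(y)=\tau\,\mathbb E\chi((y+\xi)/\tau)$. For $|y|\le R$, clipping occurs only if $|\xi|>T$. Hence $\Gamma(y)-y$ and its first $q$ derivatives are $O(2^{-T})$ on $[-R,R]$. By the chain rule,
$$\|\Gamma\circ X-X\|_\alpha\lesssim2^{-T}.\tag{13}$$

Let $p=\kappa^2/\lambda\le1$. From each measurement $(\zeta,Y)$, independently generate $Z\in\{0,\pm e_1,\dots,\pm e_k\}$ with
$$\mathbb P(Z=\pm e_j\mid\zeta,Y)=\frac{p}{2C_0\sqrt d}\Big(|\psi_j(\zeta)|\pm\tfrac12\psi_j(\zeta)\chi(Y/\tau)\Big).$$
These numbers are nonnegative and sum to at most one. The remaining mass goes to $0$. Given $X$, the vectors $Z_1,\dots,Z_m$ are i.i.d., and by (10) and (13),
$$\mathbb P(Z=\pm e_j\mid X)=\tfrac12\omega_j(1\pm b_j),$$
$$\omega_j=\frac{p\|\psi_j\|_1}{C_0\sqrt d}\asymp\frac pd,\qquad b_j=\frac{\langle\Gamma\circ X,\psi_j\rangle}{2\tau\|\psi_j\|_1}=O(d^{-\alpha}).$$

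Put $\nu=mp/d=\kappa^2d^{2\alpha}$ and $x=\nu^{-1/2}\sum_lZ_l$. Then $\mathbb E[x_j\mid X]=\kappa\,a_j(\Gamma\circ X)/(2C_0\tau)$. With (13), this gives (12) for $A=2C_0\tau$.

To check (A1), condition on $X$. Changing signs in $F$ moves the law of one $Z$ by squared Hellinger distance $O(\sum_{j\in F}\omega_jb_j^2)$. For $m$ copies the distance is $O(|F|\nu d^{-2\alpha})=O(|F|\kappa^2)$. Convexity removes the conditioning.

To check (A2), note that $\nu k=\min\{mk/d,d^{2\alpha}\}$. So $\sigma=(\nu k)^{-1/2}$ satisfies $d^{-\alpha}\le\sigma\le1$. Put $y=\pm\sigma w$, so that $\pm\langle w,x\rangle/\sqrt k=\sum_l\langle y,Z_l\rangle$. Given $X$,
$$\mathbb Ee^{\langle y,Z\rangle}=1+\sum_j\omega_j(\cosh y_j-1+b_j\sinh y_j)\le1+\frac{Ckp\sigma^2}{d}=1+\frac Cm.$$
Tilt the law of each $Z_l$ by $e^{\langle y,Z_l\rangle}$. The total normalizing constant is at most $e^C$, and the $Z_l$ remain i.i.d. Each single normalizing constant is at least $1/e$. Under the tilted expectation $\mathbb E'$, for a unit vector $v$,
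$$\mathbb E'\langle v,Z\rangle^2\lesssim\frac pd,\qquad|\mathbb E'\langle v,Z\rangle|\lesssim\sum_j|v_j|\,\omega_j(|y_j|+|b_j|)\lesssim\frac{\sqrt k\,p\sigma}{d}.$$
Therefore $\mathbb E'\langle v,x\rangle^2\lesssim1+\nu k\sigma^2=2$. Adding the bounds for the two signs proves (A2).

*Conclusion of Case 2.* Apply Lemma 4 with $2T$ in place of $T$, and put $\hat a=A\hat\mu/\kappa$. Records are transformed separately, so $\hat a$ is $\varepsilon$-DP. Its squared bias is $O(kT^24^{-T})=O(k2^{-T})$, and
$$\mathbb E\|\hat a-a^*\|^2\lesssim k\Big[2^{-T}+T^6\Big(\frac1\lambda+k\Big)\Big(\frac1n+\frac k{n^2\varepsilon^2}\Big)\Big].$$
If $T^6\le k^\gamma$, this is the claimed bound. Otherwise $k<T^{6/\gamma}$, and $\lambda<T^3$ gives $T^6k\le T^B/\lambda$. $\square$

## 4. Proofs of the upper bounds

### 4.1 The common scheme

Let $\bar D=D$ for Theorem 1 and $\bar D=\min\{D,Sn\varepsilon,Sn^2\varepsilon^2\}$ for Theorem 2. In the common design, replace $\bar D$ by $\min\{\bar D,m\}$. If $\bar D<q$, the zero estimator suffices.

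Otherwise we estimate the levels with $d\le\bar D$ and set the other coefficients to zero. By (10) and (11), truncation and interpolation cost $O(\bar D^{-2\alpha})$. Write $\mathcal E_d=d^{-2\alpha-1}\mathbb E\|\hat a-a^*\|^2$ for the error of the final estimate of a level. We must show $\sum_d\mathcal E_d\lesssim\bar D^{-2\alpha}$, where sums run over the retained levels.

Choose $\gamma\in(0,1/5]$ so that $3\gamma$ is smaller than each nonzero number among $|1-2\alpha|$ and $|2-2\alpha|$. At a level of dimension $d$, put
$$\Lambda=\min\{d,\bar D/d\},\qquad T=\lceil(2\alpha+1)\log_2(2\bar D/d)\rceil.$$
Server $s$ spends the budget $c\Lambda^{-\gamma}\varepsilon_s$ on this level. Since $\sum_d\Lambda^{-\gamma}\lesssim1$, a small constant $c$ makes its whole message $\varepsilon_s$-DP.

We have $\min\{T^6,k^\gamma\}\lesssim\Lambda^\gamma$. Put $k_0=T^Bd^{2\alpha+1}/m_s$. Proposition 5 then gives each block estimate squared bias $O(k2^{-T})$ and mean squared error
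$$\lesssim k\Big[2^{-T}+\Lambda^{3\gamma}(k_0+k)\Big(\frac1{n_s}+\frac{k}{n_s^2\varepsilon_s^2}\Big)\Big].\tag{14}$$

We use three geometric sums:
$$\sum_dd^{-2\alpha}2^{-T}\lesssim\bar D^{-2\alpha},\qquad\sum_d\frac{\Lambda^{3\gamma}T^B}{M(d)}\lesssim\bar D^{-2\alpha},\tag{15}$$
$$\sum_d\Lambda^{3\gamma}d^{\,p}\lesssim\max\{1,\bar D^p\}\quad\text{for fixed }|p|>3\gamma.\tag{16}$$
The first follows from the choice of $T$. For the second, use $T^B\lesssim(\bar D/d)^\gamma$ and $M(d)\ge(\bar D/d)M(\bar D)\ge(\bar D/d)\bar D^{2\alpha}$. For (16), use $\Lambda\le d$ if $p<0$ and $\Lambda\le\bar D/d$ if $p>0$.

### 4.2 Theorem 1(a) and (b)

Every server estimates the whole level, so $k=d$. Average the estimates with weights $m_sg_s(d)/M(d)$. The squared bias of the average is at most the largest squared bias, and the servers are independent. So (14) yields
$$\mathcal E_d\lesssim d^{-2\alpha}2^{-T}+\Lambda^{3\gamma}\,\frac{T^B+m_{\max}d^{-2\alpha}}{M(d)}.\tag{17}$$
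By (15), only the term containing $m_{\max}=\max_sm_s$ remains.

In case (a), $m_{\max}/M(d)\le d^2/G$. By (16) with $p=2-2\alpha<0$, this term sums to $O(1/G)=O(\bar D^{-2\alpha})$.

In case (b), $m_{\max}/M(d)\le D_0/M(d)\le dD_0^{-2\alpha}$. By (16) with $p=1-2\alpha<0$, it sums to $O(D_0^{-2\alpha})=O(\bar D^{-2\alpha})$.

### 4.3 Theorem 1(c)

A mechanism is $\rho$-zCDP if, on neighbouring inputs, the Rényi divergence of each order $a>1$ is at most $a\rho$. We use three facts from [BS]:

* $\varepsilon$-DP implies $(\varepsilon^2/2)$-zCDP.
* The parameters $\rho$ add under composition.
* $\rho$-zCDP implies $(\rho+2\sqrt{\rho\log(1/\delta)},\delta)$-DP.

Cover each level by $\lceil d/k\rceil$ blocks of size $k=\min\{d,\lceil k_0\rceil\}\ge d/m$. Give each block the pure budget $c\Lambda^{-\gamma}\varepsilon_s\sqrt{k/(2d)}$. The whole message is then $(\varepsilon_s^2/2)$-zCDP. By Proposition 5, the mean squared error per coefficient is
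$$\lesssim2^{-T}+\Lambda^{3\gamma}(k_0+1)\Big(\frac1{n_s}+\frac d{n_s^2\varepsilon_s^2}\Big).$$
Thus (17) holds with $md^{-2\alpha-1}$ in place of $m_{\max}d^{-2\alpha}$. The argument for (a) now applies with $p=1-2\alpha<0$.

For approximate DP, run this protocol with $\varepsilon_s$ replaced by $\varepsilon_s/(3\sqrt\ell)$, where $\ell=\log(e/\delta_{\min})$. It is then $(\varepsilon_s,\delta_s)$-DP. The quantities $M$ and $G$ decrease by a factor at most $9\ell$, so $D^{-2\alpha}$ increases by a factor at most $9\ell$.

### 4.4 Theorem 2

Here the servers share out the coefficients. Put
$$k=\big\lceil\max\{d/S,\ \min\{d,k_0\}\}\big\rceil,$$
so that $d/m\le k\le d$ and $Sk\ge d$. Server $s$ estimates the coefficients $(s-1)k+1,\dots,sk$ modulo $d$. Each coefficient is estimated by at least $\lfloor Sk/d\rfloor\ge Sk/(2d)$ servers, and we average their estimates.

By Jensen's inequality, the total squared bias is $\lesssim(d/(Sk))\cdot Sk2^{-T}=d2^{-T}$. The total variance is at most $(2d/(Sk))^2S$ times the bound (14). Also
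$$(k_0+k)/k\le2+k_0/d,\qquad k_0+k\le1+2k_0+d/S.$$
Substituting gives
$$\mathcal E_d\lesssim d^{-2\alpha}2^{-T}+\Lambda^{3\gamma}\Big[\frac{T^B}{M(d)}+\frac{d^{1-2\alpha}}G+\frac{d^{2-2\alpha}}{(Sn\varepsilon)^2}\Big].$$
Since $\alpha\notin\{1/2,1\}$, (15) and (16) give
$$\sum_d\mathcal E_d\lesssim\bar D^{-2\alpha}+\frac{\max\{1,\bar D^{1-2\alpha}\}}G+\frac{\max\{1,\bar D^{2-2\alpha}\}}{(Sn\varepsilon)^2}.$$
By the definition of $\bar D$, we have $G\ge\max\{\bar D^{2\alpha},\bar D\}$ and $(Sn\varepsilon)^2\ge\max\{G,\bar D^2\}$. So the sum is $O(\bar D^{-2\alpha})$. $\square$

## 5. Proofs of the lower bounds

Fix a nonzero smooth function $\varphi$ supported in $(0,1)$. For an integer $d\ge1$ and $v\in[-1,1]^d$, put
$$f_v(x)=c\,d^{-\alpha}\sum_{j=1}^dv_j\,\varphi(dx-j+1).$$
For a small constant $c$, we have $\|f_v\|_\alpha\le R$ for all $d$ and $v$. Also $\|f_v-f_{v'}\|_2^2=c'd^{-2\alpha-1}\|v-v'\|^2$.

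For $d=m$, all these functions vanish on the common grid. Taking $X$ deterministic gives the bound of [CY]:
$$\mathcal R\gtrsim m^{-2\alpha}\quad\text{in the common design.}\tag{18}$$

### 5.1 An information bound

The next argument follows the van Trees method of [CCV], extended to interactive zCDP protocols in [CL]. We give a proof for our family that also covers approximate DP.

**Lemma 6.** If $\delta_sd\le2\varepsilon_s^2$ for all $s$, then in both designs
$$\mathcal R\gtrsim\frac1{d^{2\alpha}+I(d)}.$$
The same bound holds under $(\varepsilon_s^2/2)_s$-zCDP.

**Proof.** In the common design, (18) lets us assume $d\le m$. For $\theta\in[-1/2,1/2]^d$, let $X=f_v$, where the $v_j$ are independent signs with means $\theta_j$. Then $f=f_\theta$.

The law of the transcript $O$ is a finite mixture whose weights are positive polynomials in $\theta$. So the van Trees inequality [GL] applies, with prior density $\prod_j2\cos^2(\pi\theta_j)$. If $\mathcal F(\theta)$ is the Fisher information matrix of $O$, it gives
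$$\sup_\theta\mathbb E\|\hat\theta-\theta\|^2\ge\frac{d^2}{\sup_\theta\operatorname{tr}\mathcal F(\theta)+4\pi^2d}.\tag{19}$$

*One record.* Given the design, the measurements in different cells $((j-1)/d,j/d)$ are independent. Those in cell $j$ have density $\frac{1+\theta_j}2p_++\frac{1-\theta_j}2p_-$, where $p_\pm$ are Gaussian densities. The coordinates of the score are conditionally independent and centred. Coordinate $j$ has conditional variance at most
$$\int\frac{(p_+-p_-)^2}{p_++p_-}\le2H^2(p_+,p_-)\lesssim\min\{1,\ d^{-2\alpha}N_j\},$$
where $N_j$ is the number of design points in the cell. In both designs $\mathbb EN_j\le2m_s/d$. So the score $\sigma$ of one record on server $s$ satisfies
$$\operatorname{Cov}(\sigma)\preceq\lambda_s\mathrm{Id},\qquad\lambda_s=C\min\{1,m_sd^{-2\alpha-1}\}.$$

*Privacy.* Put $a=\mathbb E[\sigma\mid O]$. Let $Q$ be the joint law of this record and $O$, and let $\Pi$ be the product of its marginals. Write
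$$Q=\ell\,\Pi+E,\qquad E=(Q-e^{\varepsilon_s}\Pi)_+-(e^{-\varepsilon_s}\Pi-Q)_+,$$
where $\ell$ is a function with $e^{-\varepsilon_s}\le\ell\le e^{\varepsilon_s}$. We have $|E|\le Q+\Pi$.

The law of $O$ given the record and the marginal law of $O$ satisfy the DP inequality in both directions. Hence the record marginal of $|E|$ is at most $2\delta_s$ times the law of the record. Since $\int\langle a,\sigma\rangle\,d\Pi=0$, Cauchy–Schwarz gives
$$\mathbb E\|a\|^2=\int\langle a,\sigma\rangle\,dQ\le(e^{\varepsilon_s}-1)\sqrt{\lambda_s\mathbb E\|a\|^2}+\sqrt{2\mathbb E\|a\|^2}\,\sqrt{2\delta_sd\lambda_s}.$$
Therefore
$$\mathbb E\|a\|^2\lesssim\lambda_s\varepsilon_s^2.\tag{20}$$
Under zCDP, the Rényi bound of order 2 and convexity give $\int(dQ/d\Pi-1)^2\,d\Pi\le e^{\varepsilon_s^2}-1$. Then (20) again follows by Cauchy–Schwarz.

*Combining servers.* Let $\Sigma_s$ be the sum of the record scores on server $s$, and let $A_s=\mathbb E[\Sigma_s\mid O]$. The score of $O$ is $\sum_sA_s$.

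By Bayes' rule and induction, the servers' inputs (data and private randomness) are independent given any initial part of the transcript. A new message changes only the conditional law of its author's inputs. So at each step at most one of the martingales $\mathbb E[\Sigma_s\mid\text{messages so far}]$ moves. It follows that the $A_s$ are orthogonal in $L^2$.

Jensen's inequality gives $\mathbb E\|A_s\|^2\le n_sd\lambda_s$. The triangle inequality and (20) give $\mathbb E\|A_s\|^2\lesssim n_s^2\varepsilon_s^2\lambda_s$. Hence
$$\operatorname{tr}\mathcal F(\theta)\lesssim d^2\sum_s\lambda_sg_s(d)\lesssim d^{1-2\alpha}I(d).$$
Project $\hat f$ onto the span of the bumps and multiply (19) by $c'd^{-2\alpha-1}$. This proves the lemma. $\square$

**Lower bound in Theorem 1.** If $D^{2\alpha}=G$, use Lemma 6 with $d=1$, since $I(1)=G$. Otherwise $D=D_0\le N^{1/(2\alpha)}$. Then $d=\lceil D_0\rceil$ satisfies $\delta_sd\le2\varepsilon_s^2$, and $I(d)\le M(d)\le D_0^{2\alpha}$. In both cases $\mathcal R\gtrsim\min\{1,D^{-2\alpha}\}$. Together with (18), this gives $\mathcal R\gtrsim r(D)$, and the same argument applies under zCDP. $\square$

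### 5.2 A packing bound

The next lemma combines the packing argument of [HT] with the mixture construction of [BD].

**Lemma 7.** Suppose the individuals form two groups. The first has $n$ individuals, each protected by $(\varepsilon,\delta)$-DP. The second has $n'\ge0$ individuals with one measurement each, and needs no protection. If $L\ge1$ and $\delta\le\varepsilon e^{-3L}$, then
$$\mathcal R\gtrsim\min\Big\{L^{-2\alpha},\ \frac L{n'},\ \frac{L^{2-2\alpha}}{(n\varepsilon)^2}\Big\},$$
where the middle term is omitted if $n'=0$.

**Proof.** Put $d=\lceil128L\rceil$, so that $\delta/\varepsilon\le2^{-d/32}$. By the Varshamov–Gilbert bound, there are at least $2^{d/8}$ sign vectors at pairwise Hamming distance at least $d/8$. The corresponding $f_v$ are $c_1d^{-\alpha}$-separated in $L^2$. For a small constant $c_2$, let
$$p^2=c_2\min\{1,\ d^{2\alpha+1}/n',\ d^2/(n\varepsilon)^2\}.$$

Under $P_v$, let $X=f_v$ with probability $p$ and $X=0$ otherwise. Under $P_0$, let $X=0$. The events $A_v=\{\|\hat f-pf_v\|_2<c_1pd^{-\alpha}/2\}$ are disjoint. Choose $v$ with $P_0(A_v)\le2^{-d/8}$.

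Let $P'$ generate the second group from $P_v$ and the first from $P_0$. A single measurement has chi-square divergence $O(p^2d^{-2\alpha})$ from its law under $P_0$. For small $c_2$, therefore, $\mathbb E_0(dP'/dP_0)^2\le2^{d/16}$. Cauchy–Schwarz gives $P'(A_v)\le2^{-d/32}$.

The data under $P_v$ and $P'$ can be coupled so that they differ only in the first group, in at most a $\mathrm{Binomial}(n,p)$ number of records. This number exceeds $4np$ with probability at most $1/4$. For small $c_2$ we also have $e^{4np\varepsilon}\le2^{d/64}$. Group privacy now gives
$$P_v(A_v)\le\tfrac14+e^{4np\varepsilon}\big(P'(A_v)+\delta/\varepsilon\big)\le\tfrac14+2\cdot2^{-d/64}\le\tfrac34.$$
So the risk under $P_v$ is $\gtrsim p^2d^{-2\alpha}$, which is the claim. $\square$

**Lower bound in Theorem 2.** The proof of $\mathcal R\gtrsim r(D)$ above is valid for every $\alpha>0$.

For $d=\lceil Sn^2\varepsilon^2\rceil$ we have $I(d)\le d^{2\alpha-1}Sn^2\varepsilon^2\le d^{2\alpha}$. Lemma 6 gives $\mathcal R\gtrsim\min\{1,(Sn^2\varepsilon^2)^{-2\alpha}\}$.

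Finally, apply Lemma 7 to all $Sn$ individuals, with $n'=0$ and $L=\max\{1,Sn\varepsilon\}$. It gives $\mathcal R\gtrsim\min\{1,(Sn\varepsilon)^{-2\alpha}\}$. $\square$

**Proof of Theorem 3.** In both parts, Lemma 7 and $L^2\le n$ give $\mathcal R\gtrsim L^{2-2\alpha}/n$. Also $D_*^{2\alpha}\le I(1)\le N$, so $D_*\le N$.

In part 1, $I(1)=n$ and $I(d)\ge n$ for $1\le d\le n$. Hence $D_*^{2\alpha}=n$, which proves the claim.

In part 2, for $1\le d\le N$,
$$I(d)\ge nd^{2\alpha-1}+\frac{nL^{2\alpha-1}}{2d}\gtrsim nL^{(2\alpha-1)^2/(2\alpha)}.$$
Hence $D_*^{-2\alpha}\lesssim L^{2-2\alpha-1/(2\alpha)}/n$, which proves the claim. $\square$
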